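\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\ii}{\sqrt{-1}\,}

\title[A short proof of an inequality on $h^{1,1}$]
{A short proof of the Lu--Tan--Yu--Zuo inequality on the Hodge number $h^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lower bound of Lu, Tan, Yu and Zuo for the Hodge number $h^{1,1}$ of a fibred surface by computing one self-intersection number, which turns out to be minus a sum of squares. The proof applies to every fibration of a compact K\"ahler surface over a curve.
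\end{abstract}

\maketitle

\section{Introduction and main results}

Let $S$ be a compact K\"ahler surface with irregularity $q(S)=h^0(\Omega_S)$. Classes of type $(1,1)$ on $S$ have two evident sources: products of holomorphic and antiholomorphic $1$-forms, and curves. The first source gives a classical bound.

\begin{theorem}[\cite{BHPV04}, Corollary IV.5.4]
If $S$ has no fibration over a curve of genus at least $2$, then $h^{1,1}(S)\geq 2q(S)-1$.
\end{theorem}

From now on, $f:S\to C$ is a fibration, that is, a surjective holomorphic map with connected fibers onto a smooth curve. We write $b$ for the genus of $C$, $g$ for the genus of a smooth fiber $F$, and $q_f=q(S)-b$. The singular fibers are $F_1,\dots,F_s$, and $F_i$ has $\ell(F_i)$ irreducible components. The second source gives Beauville's bound, which holds already for the Picard number $\rho(S)$.

\begin{theorem}[\cite{Bea81}, Lemma 2]\label{thmBea}
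If $S$ is projective, then
$$h^{1,1}(S)\geq\rho(S)\geq 2+\sum_{i=1}^s(\ell(F_i)-1).$$
\end{theorem}

Lu, Tan, Yu and Zuo combined the two sources. The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}[\cite{LTYZ14}, Theorem 1.3]\label{thmmain}
For every fibration $f:S\to C$,
\begin{equation}\label{eqmain}
h^{1,1}(S)\geq 2(q(S)-b)b+2+\sum_{i=1}^s(\ell(F_i)-1).
\end{equation}
\end{theorem}

The only earlier proof we know of is the original one. It treats the case $bq_f=0$ by Theorem \ref{thmBea}. In the remaining case it establishes the independence of three families of classes through four lemmas: an ample class lies outside the span of the other classes, a matrix of products of $1$-forms on $C$ is invertible, a wedge product map is injective, and the image of that map meets the span of the fiber components trivially.

We replace the case distinction and all four lemmas by the single identity \eqref{eqkey}. The point is to add a product class, its conjugate and a vertical divisor into one \emph{real} class, to work modulo $F$, and to take the square. No ample divisor, Hodge index theorem or Leray spectral sequence is needed.

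The classes themselves are those of \cite{LTYZ14}. So is the use of positivity of integrals of products of $1$-forms, a device familiar from the Castelnuovo--de Franchis method (see also \cite[Proposition 2.2]{CMP14}). Passing to classes orthogonal to $F$ modulo $F$ is standard for divisors, for instance in the theory of Mordell--Weil lattices (cf.\ \cite{Shi90}). The two classical facts in Lemma \ref{lemclassical} are used in \cite{LTYZ14} as well, without proof; we include their proofs.

For completeness we also recover the link with Arakelov inequalities. Let $g(F_i)$ be the sum of the genera of the normalized components of $F_i$, and number the fibers so that $g(F_i)<g$ exactly when $i\leq s_1$. Let $\overline F_i$ be the total transform of $F_i$ under blow-ups which make its support nodal, and put $N_{\overline F_i}=g-p_a(\overline F_{i,\rm red})$. Denote by $\Delta$ the left side of \eqref{eqmain} minus the right side.

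\begin{theorem}[\cite{LTYZ14}, Theorem 1.4]\label{thmequality}
One has
$$2\deg f_*\omega_{S/C}=(g-q_f)(2b-2+s_1)-\sum_{i=1}^{s_1}(g(F_i)-q_f)-\Delta+\sum_{i=1}^{s_1}N_{\overline F_i}.$$
\end{theorem}

\begin{corollary}[Viehweg--Zuo \cite{VZ06}; see \cite{LTYZ14}, Corollary 1.5]\label{corAra}
If $f$ is semistable, then
$$\deg f_*\omega_{S/C}\leq\frac{g-q_f}{2}(2b-2+s_1).$$
\end{corollary}

Sun and Xu \cite{SX26} have recently adapted this route to Arakelov inequalities to positive characteristic.

The whole proof of Theorem \ref{thmmain} is in \S2, and it uses none of the other results stated above.

\section{Proof of Theorem \ref{thmmain}}

From Hodge theory we use that holomorphic $1$-forms on $S$ are closed, and that the space $H=H^{1,1}(S)\cap H^2(S,\R)$ of classes of closed real $(1,1)$-forms has real dimension $h^{1,1}(S)$. Divisors and closed forms are denoted by the same letters as their classes.

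Let $V$ be the real vector space of formal combinations of the components of $F_1,\dots,F_s$, so that $\dim V=\sum_i\ell(F_i)$. For $\theta\in H^0(\Omega_S)$ put
$$\|\theta\|^2=\int_F\ii\theta\wedge\bar\theta\ \geq 0.$$
This number does not depend on the smooth fiber $F$, because all fibers are homologous. The following facts are classical; the second is Zariski's lemma.

\begin{lemma}\label{lemclassical}
$(1)$ If $\|\theta\|=0$, then $\theta\in f^*H^0(\Omega_C)$.

$(2)$ If $D\in V$, then $D^2\leq0$, with equality only if $D\in\sum_i\R F_i$.
\end{lemma}

\begin{proof}
(1) The form $\theta$ restricts to zero on every smooth fiber. Over a disc of regular values with coordinate $t$, we therefore have $\theta=u\,f^*dt$ with $u$ holomorphic, and $u$ is constant on the compact connected fibers. Thus $\theta=f^*\beta$ away from the singular fibers, where $\beta$ is holomorphic on the set of regular values. On a small disc transverse to a singular fiber at a general point, $f$ has the form $t=z^m$ with $m\geq 1$. If $\beta=\sum_{k\in\mathbb Z}c_kt^k\,dt$, then $\theta$ restricts to $m\sum_k c_kz^{m(k+1)-1}dz$ on this disc. Since $\theta$ is holomorphic, $c_k=0$ for $k<0$. So $\beta$ is holomorphic on $C$.

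(2) Distinct fibers are disjoint, so we may assume that $D$ is supported on one fiber. Write this fiber as $\sum_jG_j$, where the $G_j$ are its components taken with their multiplicities, and write $D=\sum_ja_jG_j$. From $G_j\cdot\sum_kG_k=0$ we get
$$D^2=-\sum_{j<k}(a_j-a_k)^2\,G_j\cdot G_k\leq0.$$
As the fiber is connected, equality forces all the $a_j$ to be equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $F^\perp=\{x\in H: x\cdot F=0\}$. We have $F^2=0$, and a K\"ahler class has positive degree on $F$. Hence $F^\perp$ is a hyperplane containing the nonzero class $F$, and
$$\dim F^\perp/\R F=h^{1,1}(S)-2.$$

Choose a basis of $H^0(\Omega_C)$ which is orthonormal for $\int_C\ii\beta\wedge\bar\beta'$, and let $\alpha_1,\dots,\alpha_b$ be its pullback to $S$. The $\alpha_j$ restrict to zero on every component of every fiber. Since $C$ is a curve and $F$ is the pullback of the class of a point,
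\begin{equation}\label{eqalpha}
\alpha_j\wedge\alpha_k=0,\qquad \ii\alpha_j\wedge\bar\alpha_k=\delta_{jk}F\qquad\text{in } H^2(S,\mathbb C).
\end{equation}
For $\theta_1,\dots,\theta_b\in H^0(\Omega_S)$ and $D\in V$, set
$$\xi=\sum_{j=1}^b\alpha_j\wedge\bar\theta_j,\qquad x=\xi+\bar\xi+D\in H.$$
The classes $\xi$ and $\bar\xi$ are orthogonal to $F$ and to $D$; in particular $x\in F^\perp$. By \eqref{eqalpha}, we have $\xi^2=\bar\xi^{\,2}=0$ and
$$\xi\cdot\bar\xi=-\sum_{j,k}\int_S(\ii\alpha_j\wedge\bar\alpha_k)\wedge(\ii\theta_k\wedge\bar\theta_j)=-\sum_{j}\|\theta_j\|^2.$$
Therefore
\begin{equation}\label{eqkey}
x^2=D^2-2\sum_{j=1}^b\|\theta_j\|^2.
\end{equation}

Now consider the $\R$-linear map
$$\Phi:H^0(\Omega_S)^{\oplus b}\oplus V\longrightarrow F^\perp/\R F,\qquad(\theta_1,\dots,\theta_b,D)\longmapsto x.$$
If $x\in\R F$, then $x^2=0$. By \eqref{eqkey} and Lemma \ref{lemclassical}, every $\theta_j$ then lies in $f^*H^0(\Omega_C)$, and $D$ lies in $\sum_i\R F_i$. So $\dim_\R\ker\Phi\leq2b^2+s$, and
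$$h^{1,1}(S)-2\ \geq\ \operatorname{rank}\Phi\ \geq\ \Big(2b\,q(S)+\sum_{i=1}^s\ell(F_i)\Big)-(2b^2+s).$$
This is \eqref{eqmain}.
\end{proof}

\section{Proof of Theorem \ref{thmequality}}

We follow the Euler characteristic count of \cite[\S3]{LTYZ14}, but avoid Milnor numbers. Put $e_i=\chi_{\rm top}(F_i)-(2-2g)$. We claim that
\begin{equation}\label{eqei}
e_i=(g-g(F_i))+N_{\overline F_i}+(\ell(F_i)-1).
\end{equation}
Blowing up a point of $F_i$ raises both $e_i$ and $\ell(F_i)$ by one and preserves $g(F_i)$. So we may assume that $F_i=\overline F_i$. If its support has $\delta$ nodes, normalization gives
$$\chi_{\rm top}(F_i)=2\ell(F_i)-2g(F_i)-\delta,\qquad p_a(F_{i,\rm red})=g(F_i)+\delta-\ell(F_i)+1.$$
Adding these equalities proves \eqref{eqei}.

Connectedness gives $\delta\geq\ell(\overline F_i)-1$, so $p_a(\overline F_{i,\rm red})\geq g(F_i)$. Every fiber $G$ of a genus $g$ fibration has $h^1(\sO_G)=g$ \cite[III.11]{BHPV04}, and $H^1(\sO_G)$ surjects onto $H^1(\sO_{G_{\rm red}})$. Hence $0\leq N_{\overline F_i}\leq g-g(F_i)$, and the first two terms of \eqref{eqei} vanish for $i>s_1$.

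Finally, the standard formulas
\begin{align*}
\deg f_*\omega_{S/C}&=1-q(S)+p_g(S)-(g-1)(b-1),\\
\sum_{i=1}^se_i&=2-4q(S)+2p_g(S)+h^{1,1}(S)-4(g-1)(b-1)
\end{align*}
give
$$2\deg f_*\omega_{S/C}=(g-q_f)(2b-2)+2q_fb+2-h^{1,1}(S)+\sum_{i=1}^se_i.$$
Inserting \eqref{eqei} yields the theorem. \qed

\section{Applications}

Lemma \ref{lemclassical} also gives another bound of Beauville, without the Albanese variety.

\begin{lemma}[\cite{Bea81}, Lemma 1; \cite{LTYZ14}, Lemma 4.1]\label{lemgenus}
Every singular fiber satisfies $g(F_i)\geq q_f$.
\end{lemma}

\begin{proof}
Write $F_i=\sum_jm_j\Gamma_j$, and let $\widetilde\Gamma_j$ be the normalization of $\Gamma_j$. Since $F_i$ is homologous to $F$,
$$\|\theta\|^2=\sum_jm_j\int_{\widetilde\Gamma_j}\ii\theta\wedge\bar\theta.$$
By Lemma \ref{lemclassical}\,(1), the kernel of $H^0(\Omega_S)\to\bigoplus_jH^0(\Omega_{\widetilde\Gamma_j})$ has dimension at most $b$. The target has dimension $g(F_i)$.
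\end{proof}

\begin{proof}[Proof of Corollary \ref{corAra}]
Semistable fibers are reduced and nodal, so $N_{\overline F_i}=0$. In Theorem \ref{thmequality} we have $\Delta\geq0$ by Theorem \ref{thmmain}, and $g(F_i)-q_f\geq0$ by Lemma \ref{lemgenus}.
\end{proof}

\section{Examples}

\begin{example}
Let $B$ be a smooth curve of genus $g$, and let $S$ be obtained from $C\times B$ by $n$ successive blow-ups. For the projection to $C$ we have
$$q_f=g,\qquad\sum_i(\ell(F_i)-1)=n,\qquad h^{1,1}(S)=2bg+2+n.$$
So equality occurs in \eqref{eqmain} for all values of $b$, $q_f$ and $\sum_i(\ell(F_i)-1)$.
\end{example}

\begin{remark}
Dropping the singular fibers from \eqref{eqmain} gives $h^{1,1}(S)\geq2b\,q(S)+2-2b^2$. In the arXiv version of \cite{LTYZ14}, this consequence is printed with $2b$ in place of $2b^2$. The surface $C\times\mathbb P^1$ with $b\geq2$ shows that the square is needed.
\end{remark}

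\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04}
W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem[Bea81]{Bea81}
A. Beauville, \emph{Le nombre minimum de fibres singuli\`eres d'une courbe stable sur $\mathbb P^1$}, Ast\'erisque \textbf{86} (1981), 97--108.

\bibitem[CMP14]{CMP14}
A. Causin, M. Mendes Lopes and G. P. Pirola, \emph{The Hodge number $h^{1,1}$ of irregular algebraic surfaces}, arXiv:1402.6357.

\bibitem[LTYZ14]{LTYZ14}
J. Lu, S.-L. Tan, F. Yu and K. Zuo, \emph{A new inequality on the Hodge number $h^{1,1}$ of algebraic surfaces}, Math. Z. \textbf{276} (2014), 543--555. Statement numbers refer to arXiv:1303.2749.

\bibitem[Shi90]{Shi90}
T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[SX26]{SX26}
H. M. Sun and W.-Y. Xu, \emph{Arakelov inequalities for fibered surfaces in positive characteristic}, arXiv:2610.02760.

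\bibitem[VZ06]{VZ06}
E. Viehweg and K. Zuo, \emph{Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds}, J. Algebraic Geom. \textbf{15} (2006), 771--791.

\end{thebibliography}

\end{document}
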